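\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ez}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\A}{\dot A^{\alpha}_{p,q}(X)}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Sharp Characterizations of Besov and Triebel--Lizorkin Spaces
via Ball Averages on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36;
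Secondary 46E35, 42B25, 30L99.
\endgraf {\it Key words and phrases.} Besov space, Triebel--Lizorkin space,
ball average, RD-space, Ahlfors regular space, mean value property.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Gogatishvili, Yang and Yuan characterized the Besov and Triebel--Lizorkin
spaces on $\rr^n$ by the differences $f-B_{2^{-k}}f$ between a function and its
ball averages. They asked whether this remains true on RD-spaces for
smoothness $\alpha\in(0,1)$. We extend their characterization to doubling
metric measure spaces and determine its exact range. It holds on every such
space when $\alpha$ is small in terms of the doubling constant, but for each
$\alpha$ it fails on some RD-space. It holds on all Ahlfors regular spaces if
and only if $\alpha p\le2$ in the case of $\dot B^\alpha_{p,q}$, and if and only
if $\alpha\max\{p,q\}\le2$ in the case of $\dot F^\alpha_{p,q}$. More generally,
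we find the exact ranges, with all endpoints, when balls depend H\"older
continuously, in measure, on their centers. Inhomogeneous spaces and averages
of higher order are also treated.
\end{abstract}

\section{Introduction}\label{s1}

Of the many ways to measure smoothness on $\rr^n$, only a few make sense on a
space of homogeneous type. One of the simplest is to compare a function with
its averages over open balls,
$$B_tf(x):=\fint_{B(x,t)}f\,d\mu:=\frac1{\mu(B(x,t))}\int_{B(x,t)}f\,d\mu .$$
Alabern, Mateu and Verdera \cite{amv} described Sobolev spaces on $\rr^n$ in
this way, and Yang, Yuan and Zhou \cite{yyz} treated Besov and Triebel--Lizorkin
spaces. Dai, Gogatishvili, Yang and Yuan \cite[Theorem 1.3]{dgyy} then used
$$B_{\ell,t}:=-\frac2{\binom{2\ell}{\ell}}\sum_{j=1}^\ell(-1)^j
\binom{2\ell}{\ell-j}B_{jt},\qquad\text{so that } B_{1,t}=B_t .$$
They proved that, for $\alpha\in(0,2\ell)$ and $p\in(1,\infty]$, the functions
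$f-B_{\ell,2^{-k}}f$ can replace the Littlewood--Paley pieces of $f$ in the
quasi-norms of $\dot B^\alpha_{p,q}(\rr^n)$, $q\in(0,\infty]$, and
$\dot F^\alpha_{p,q}(\rr^n)$, $q\in(1,\infty]$. Their aim was to define such
spaces on spaces of homogeneous type. In \cite[Remark 1.4(iii)]{dgyy} they asked
whether the theorem itself, with $\ell=1$ and $\alpha\in(0,1)$, holds on
RD-spaces, where Besov and Triebel--Lizorkin spaces had been constructed by Han,
M\"uller and Yang \cite{hmy}.

The Euclidean theorem has since been given Lusin area, pointwise and
Morrey-type versions \cite{clyy,yy,zsyy}. On spaces of homogeneous type, Chang
et al.\ \cite{clyy} showed that several pointwise conditions on $f-B_tf$ are
equivalent to one another. Adamowicz, Gaczkowski and G\'orka \cite{agg} proved
H\"older estimates for functions with the mean value property. Adamowicz,
Kijowski and Soultanis \cite{aks} derived fractional Haj\l asz--Sobolev
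regularity from bounds on $f-B_tf$ for \emph{all} small $t$, by averaging over
the radius. That device is not available for dyadic radii, and we have not
found an answer to the above question in the literature.

In this article we extend the characterization of \cite{dgyy} to doubling
metric measure spaces and find exactly how far it extends. The difficulty is to
bound the oscillation of $f$ by $f-B_{2^{-k}}f$, in which cancellation occurs.
On $\rr^n$ this is done by dividing by a Fourier multiplier. In general,
$I-B_{2^{-k}}$ behaves like an elliptic operator in divergence form with rough
coefficients. It obeys a H\"older estimate with a small exponent and, if balls
of equal radius have comparable measures, an $L^2$ energy estimate. These two
estimates turn out to determine the answer.

We now fix the setting. Throughout, $(X,d)$ is a metric space and $\mu$ is a
Borel regular measure such that
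$$0<\mu(B(x,2t))\le C_\mu\,\mu(B(x,t))<\infty,\qquad x\in X,\ t>0 .$$
It is an \emph{RD-space} if, for some $c,\kappa>0$,
$\mu(B(x,\lambda t))\ge c\lambda^\kappa\mu(B(x,t))$ whenever $\lambda\ge1$ and
$2\lambda t<\diam X$. It is \emph{Ahlfors regular} if $\mu(B(x,t))\sim t^Q$ for
some $Q>0$ and all $x\in X$, $t<\diam X$. For $\delta\in[0,1]$, we say that $X$
satisfies $(H_\delta)$ if
$$\mu\big(B(x,2^{-k})\,\triangle\,B(y,2^{-k})\big)
\le C[2^kd(x,y)]^\delta\,\mu(B(x,2^{-k}))$$
for all $k\in\zz$ and $0<d(x,y)<2^{-k}$. Every $X$ satisfies $(H_0)$, and
$\rr^n$ satisfies $(H_1)$. The $\delta$-annular decay property of Buckley
\cite{b} implies $(H_\delta)$.

\begin{definition}\label{d1}
Throughout the article, either $A=B$, $p\in[1,\infty]$, $q\in(0,\infty]$, or
$A=F$, $p,q\in(1,\infty]$. Put
$$\tau:=p\ \text{ if }A=B,\qquad \tau:=\max\{p,q\}\ \text{ if }A=F.$$
For measurable functions $\{u_k\}_{k\in\zz}$, let $\|\{u_k\}\|_{A,p,q}$ be the
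quasi-norm of $\ell^q(L^p(X))$ if $A=B$ and that of $L^p(X;\ell^q)$ if $A=F$,
except that, for $q<\infty$,
$$\|\{u_k\}\|_{F,\infty,q}:=\sup_{x\in X}\sup_{m\in\zz}
\Big\{\fint_{B(x,2^{-m})}\sum_{k\ge m}|u_k|^q\,d\mu\Big\}^{1/q}.$$
For $f\in L^1_\loc(X)$, that is, for $f$ integrable on balls, let
$$\Omega_kf(x):=\inf_c\fint_{B(x,2^{-k})}|f-c|\,d\mu .$$
For $\alpha\in(0,1)$, the space $\A$ consists of all $f\in L^1_\loc(X)$ with
$$\|f\|_{\A}:=\|\{2^{k\alpha}\Omega_kf\}\|_{A,p,q}<\infty .$$
\end{definition}

By telescoping, at every Lebesgue point $x$ of $f$,
\begin{equation}\label{tele}
\Omega_kf(x)\le\fint_{B(x,2^{-k})}|f(x)-f(y)|\,d\mu(y)\le C\sum_{j\ge k}\Omega_jf(x).
\end{equation}
So these are the usual spaces defined by differences. For their identification
with Haj\l asz-type spaces and, on RD-spaces, with the spaces of \cite{hmy}, see
\cite{my,kyz,gkz}. Our proofs do not use these identifications.

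\begin{definition}\label{d2}
Let $|||f|||_{\A}:=\|\{2^{k\alpha}(f-B_{2^{-k}}f)\}\|_{A,p,q}$. We say that
\emph{ball averages characterize} $\A$ if the two quasi-norms are equivalent on
$\A$, and $\A$ is exactly the set of $f\in L^1_\loc(X)$ such that
$|||f|||_{\A}<\infty$ and, for some $x_0\in X$,
\begin{equation}\label{growth}
\mu(B(x_0,2^{-k}))^{1/p}\,\Omega_kf(x_0)=O(2^{-k\alpha})\qquad\text{as }k\to-\infty .
\end{equation}
\end{definition}

Condition \eqref{growth} takes the place of working modulo polynomials. Linear
functions on $\rr^n$ show that some such condition is needed. It holds for
every $f\in L^p(X)$, and its implicit constant enters no estimate.

Our main results are the following theorem and its converse.

\begin{theorem}\label{t1}
Let $\alpha\in(0,1)$ and $\delta\in[0,1]$. Assume that $X$ satisfies
$(H_\delta)$ or that $\delta\le1/(2C_\mu^2)$. Then ball averages characterize
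$\A$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\alpha<\delta$;
\item[\rm(ii)] $\alpha=\delta$ and $\tau<\infty$;
\item[\rm(iii)] $X$ is Ahlfors regular, $\tau<\infty$ and
$\alpha\le\delta+2(1-\delta)/\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Let $\alpha\in(0,1)$ and $\delta\in[0,1]$.

{\rm(i)} Assume that $\alpha>\delta$, or that $\alpha=\delta$ and $\tau=\infty$.
Then there are an RD-space $X$ satisfying $(H_\delta)$ and a continuous,
compactly supported $f$ on $X$ such that $|||f|||_{\A}<\infty$ and $f\notin\A$.

{\rm(ii)} Assume that $\alpha>\delta+2(1-\delta)/\tau$, or that $\alpha=\delta$
and $\tau=\infty$. Then $X$ in {\rm(i)} can be chosen Ahlfors regular.
\end{theorem}

Taking $\delta=0$, and also $\delta=1/(2C_\mu^2)$, we obtain the answer to the
question in \cite{dgyy}.

\begin{corollary}\label{c1}
Let $\alpha\in(0,1)$.

{\rm(i)} Ball averages characterize $\A$ whenever $\alpha<1/(2C_\mu^2)$. For no
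choice of $(A,\alpha,p,q)$ do they characterize it on all RD-spaces.

{\rm(ii)} They characterize $\dot B^\alpha_{p,q}(X)$ on all Ahlfors regular
spaces if and only if $\alpha p\le2$. They characterize $\dot F^\alpha_{p,q}(X)$
on all Ahlfors regular spaces if and only if $\alpha\max\{p,q\}\le2$.
\end{corollary}

\begin{remark}
(i) Ahlfors regularity is used in Theorem \ref{t1} only through
\begin{equation}\label{unif}
\mu(B(x,t))\le C\mu(B(y,t)),\qquad x,y\in X,\ t>0 .
\end{equation}

(ii) The spaces in Theorem \ref{t2} are complete and homeomorphic to $\rr^2$.
Their spheres of dyadic radius are null sets, so closed balls give the same
counterexamples.

(iii) The sharp results concern $\ell=1$ and $\alpha\in(0,1)$, as does the
question in \cite{dgyy}. For arbitrary $\ell$ and higher smoothness we prove a
sufficient condition, Theorem \ref{t-high}, which on $\rr^n$ gives the full
range $(0,2\ell)$. We do not claim sharpness within smaller classes of spaces,
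such as length spaces.
\end{remark}

Theorem \ref{t1} is proved in Section \ref{s2}. We use three classical tools:
Doeblin's overlap argument, Caccioppoli's inequality and Campanato's iteration.
The endpoints require an additional gain, which comes from showing that the set
where the H\"older estimate is nearly attained is thin. Theorem \ref{t2} is
proved in Section \ref{s3}. There we construct metrics for which a prescribed
singular function has the mean value property at all dyadic radii. The threshold
$\alpha p=2$ is analogous to the one in Meyers' examples for elliptic equations
\cite{me}. To make the restriction on $q$ visible we superpose rare events at
many independent scales, an idea of Christ and Seeger \cite{cs}. Section
\ref{s4} deals with inhomogeneous spaces, denser sets of radii and the operators
$B_{\ell,t}$.

As to notation, $a\ls b$ means $a\le Cb$, where $C$ depends only on the
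structural constants of $X$ and the fixed exponents, and $a\sim b$ means
$a\ls b\ls a$. A constant $C_N$ may also depend on $N$. We write $\chi_U$ for
the indicator of $U$, $\osc_Uu:=\sup_Uu-\inf_Uu$ and $a^\pm:=\max\{\pm a,0\}$.
Without loss of generality, functions are real-valued.

\section{Proof of Theorem \ref{t1}}\label{s2}

For $k\in\zz$ and integers $N\ge0$, write
$$E_k:=B_{2^{-k}},\qquad D_k:=I-E_k,\qquad e_{k,N}f:=\sum_{j=k}^{k+N}E_k|D_jf| .$$
We use two consequences of doubling repeatedly. First,
\begin{equation}\label{nest}
\Omega_jf(y)\le C_{j-k}\,\Omega_kf(x)\qquad\text{if } j\ge k\text{ and }
B(y,2^{-j})\subset B(x,2^{-k}).
\end{equation}
Second, if $g\ge0$, $U\subset X$ is measurable and $U'=\{x:\dist(x,U)<t\}$, then
Fubini's theorem gives
\begin{equation}\label{fub}
\int_UB_tg\,d\mu\le C_\mu\int_{U'}g\,d\mu,\qquad
\int_Ug\,d\mu\le C_\mu\int_{U'}B_tg\,d\mu .
\end{equation}
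By \eqref{nest}, $\Omega_{k+1}f(x)\ls\Omega_kf(y)$ for $y\in B(x,2^{-k-1})$.
Hence, for all $k$ and $x$, and also when $A=F$ and $p=\infty$,
\begin{equation}\label{emb}
\|\Omega_kf\|_{L^p(X)}+\mu(B(x,2^{-k}))^{1/p}\Omega_kf(x)\ls2^{-k\alpha}\|f\|_{\A}.
\end{equation}
We also need the Fefferman--Stein inequality on $X$ \cite{gly}: the
Hardy--Littlewood maximal operator $\mathcal M$, applied to each term of a
sequence, is bounded on $L^p(X;\ell^q)$ for $p\in(1,\infty)$ and $q\in(1,\infty]$.

The first lemma is the H\"older estimate.

\begin{lemma}\label{l-hol}
Let $X$ and $\delta$ be as in Theorem \ref{t1}. Then, for all $f\in L^1_\loc(X)$,
$k\in\zz$, $N\ge0$ and $x\in X$,
$$\Omega_{k+N}f(x)\le C2^{-N\delta}\Omega_kf(x)+C_Ne_{k,N}f(x),$$
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
By \eqref{nest} we may assume $N\ge3$. Let
$$U_i:=B(x,2^{-k-2i-1}),\qquad u_0:=E_{k+1}f,\qquad u_i:=E_{k+2i}u_{i-1}\quad(i\ge1).$$
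By doubling, $\osc_{U_0}u_0\ls\Omega_kf(x)$. For $i\ge1$ and $y\in U_i$,
\begin{equation}\label{incl}
U_i\subset B(y,2^{-k-2i})\subset U_{i-1}.
\end{equation}
Since $f-u_i=D_{k+2i}f+E_{k+2i}(f-u_{i-1})$, induction and \eqref{fub} show that
$\fint_{U_i}|f-u_i|\,d\mu\le C_Ne_{k,N}f(x)$ if $2i+1\le N$. It therefore
suffices to find such an $i$ with
$$\osc_{B(x,2^{-k-N})}u_i\ls2^{-N\delta}\osc_{U_0}u_0 .$$

If $(H_\delta)$ holds, then $i=1$ works. This follows from \eqref{incl} and the
inequality
$$\Big\|\frac{\chi_U}{\mu(U)}-\frac{\chi_V}{\mu(V)}\Big\|_{L^1(X)}
\le\frac{2\mu(U\triangle V)}{\mu(U)} .$$

In general, \eqref{incl} shows that the normalized measure of each ball
$B(y,2^{-k-2i})$, $y\in U_i$, dominates $C_\mu^{-2}$ times that of $U_i$. Thus
$\osc_{U_i}u_i\le(1-C_\mu^{-2})\osc_{U_{i-1}}u_{i-1}$. If
$\delta\le1/(2C_\mu^2)$, then $1-C_\mu^{-2}\le2^{-2\delta}$, and
$i=\lfloor(N-1)/2\rfloor$ works.
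\end{proof}

\begin{lemma}\label{l-it}
Let $0<\alpha<\beta$, $L\in\nn$, and let $g_j\ge0$, $j\in\zz$, be measurable.
Assume that $\Omega_kf(x_0)=O(2^{-k\alpha})$ as $k\to-\infty$ and that, on $X$,
$$\Omega_{k+L}f\le2^{-L\beta}\Omega_kf+C\sum_{j=k}^{k+L}E_kg_j,\qquad k\in\zz .$$
Then $\|\{2^{k\alpha}\Omega_kf\}\|_{A,p,q}\ls G:=\|\{2^{k\alpha}g_k\}\|_{A,p,q}$.
\end{lemma}

\begin{proof}
Put $a_k:=2^{k\alpha}\sum_{j=k}^{k+L}E_kg_j$. By \eqref{nest}, the growth
assumption holds at every point. So iteration gives
\begin{equation}\label{pt}
2^{k\alpha}\Omega_kf\ls\sum_{m=1}^\infty2^{-mL(\beta-\alpha)}a_{k-mL}.
\end{equation}
We claim that $\|\{a_{k-mL}\}_k\|_{A,p,q}\ls mG$. If $A=B$ or $p=q=\infty$, this
follows from the uniform boundedness of $E_k$ on $L^p(X)$. If $A=F$ and
$p<\infty$, it follows from the Fefferman--Stein inequality.

Let $A=F$ and $q<p=\infty$. By H\"older's inequality,
$$a_k^q\ls\sum_{j=k}^{k+L}E_k\big[(2^{j\alpha}g_j)^q\big]\le G^q .$$
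The first of these inequalities and \eqref{fub} give
$\fint_{B(x,2^{-i})}\sum_{k\ge i}a_k^q\,d\mu\ls G^q$. The shift adds $mL$ terms
to this sum, each $O(G^q)$. This proves the claim. The lemma follows by summing
\eqref{pt}, since $\|\cdot\|_{A,p,q}^{\min\{1,q\}}$ is subadditive.
\end{proof}

The next lemma improves Lemma \ref{l-hol} in the mean. The factor $\ez_N$ is what
yields the endpoints.

\begin{lemma}\label{l-key}
Let $X$ and $\delta$ be as in Theorem \ref{t1}, with $\delta<1$, and let
$s\in(2,\infty)$. Let $\gamma:=\delta$ or, if \eqref{unif} holds,
$\gamma:=\delta+2(1-\delta)/s$. Then there are numbers $\ez_N\to0$ such that, for
all $f\in L^1_\loc(X)$, $k\in\zz$, $N\in\nn$ and $x\in X$,
$$\big\{E_k[(\Omega_{k+N}f)^s](x)\big\}^{1/s}
\le\ez_N2^{-N\gamma}\Omega_{k-6}f(x)+C_Ne_{k-6,N+6}f(x).$$
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} The hypotheses are unchanged if $d$ is multiplied
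by a power of $2$, so let $k=0$. We also normalize $\mu(B(x,1))=1$. By
homogeneity, it suffices to find $\eta_N>0$ such that
\begin{equation}\label{goal}
\int_{B(x,1)}(\Omega_Nf)^s\,d\mu=o(2^{-N\gamma s})\qquad\text{as }N\to\infty,
\end{equation}
uniformly over all $x$ and $f$ with $\Omega_{-6}f(x)\le1$ and
$e_{-6,N+6}f(x)\le\eta_N$.

By doubling and Lemma \ref{l-hol}, we can choose $\eta_N$ so small that, on
$B(x,32)$ and for $i,j\in\{-5,\dots,N\}$,
\begin{gather}
E_i|D_jf|\le2^{-3N},\label{small}\\
\Omega_jf\le C2^{-(j-i)\delta}\Omega_if+2^{-3N}\qquad\text{if }i\le j.\label{mono}
\end{gather}
In particular, $\Omega_jf\ls2^{-j\delta}$ there. Writing
$E_jf=E_jE_if+E_jD_if$, we obtain, for $y\in B(x,2)$ and $-3\le i\le j\le N$,
\begin{equation}\label{oscE}
\osc_{B(y,2^{-i})}E_jf\ls\Omega_{i-2}f(y)+2^{-3N}\ls2^{-i\delta}.
\end{equation}

Fix $\ez\in(0,1)$ and let $N$ be large in terms of $\ez$. Implicit constants
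below depend on neither. Put
$$Z:=\{y\in B(x,1):\ \Omega_Nf(y)>\ez2^{-N\delta}\},\qquad
Z_j:=\{y:\ \dist(y,Z)<2^{-j}\}.$$
Then $Z_j\subset B(x,2)$ for $j\ge0$. By \eqref{mono},
$\Omega_{j+1}f\gs\ez2^{-j\delta}$ on $Z$ for $0\le j<N$. So \eqref{nest} gives a
constant $c>0$ such that
\begin{equation}\label{low}
\Omega_jf\ge c\,\ez2^{-j\delta}\quad\text{on }Z_{j+1},\qquad0\le j<N .
\end{equation}

\emph{Step 2: the case $\gamma=\delta$.} We show that $Z$ is porous: there is
$M=M(\ez)\in\nn$ such that
\begin{equation}\label{por}
B(y,2^{-i})\not\subset Z_{i+M+1}\qquad\text{for }y\in Z,\ 1\le i<N-M .
\end{equation}
Suppose that the inclusion holds. Let $j:=i+M$, $\lambda:=c\,\ez2^{-j\delta}$ and
$v:=E_jf$. For $z\in B(y,2^{-i})$, the function $f-v(z)$ has mean zero on
$B(z,2^{-j})$. By \eqref{low} and \eqref{small},
$$\fint_{B(z,2^{-j})}[v-v(z)]^+\,d\mu
\ge\frac12\fint_{B(z,2^{-j})}|f-v(z)|\,d\mu-2^{-3N}\ge\frac\lambda4 .$$
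So $v(z')\ge v(z)+\lambda/4$ for some $z'\in B(z,2^{-j})$. Starting at $y$, we can
make $2^M$ such steps inside $B(y,2^{-i})$. Now \eqref{oscE} gives
$2^M\lambda\ls2^{-i\delta}$, that is, $\ez2^{M(1-\delta)}\ls1$. This is false for
large $M$, which proves \eqref{por}.

By \eqref{por}, $B(y,2^{1-i})$ contains a ball of radius $2^{-i-M-2}$ lying in
$Y_i:=Z_{i-1}\setminus Z_{i+M+2}$. Hence $E_{i-1}\chi_{Y_i}\ge1/C_M$ on $Z$, and
\eqref{fub} gives $\mu(Z)\le C_M\mu(Y_i)$. The sets $Y_i$ lie in $B(x,2)$ and
overlap at most $M+3$ times. Summing over $i$, we get $\mu(Z)\le C_M/N$. Therefore
$$\int_{B(x,1)}(\Omega_Nf)^s\,d\mu\ls2^{-N\delta s}\big(\ez^s+C_M/N\big).$$
Since $\ez$ is arbitrary, \eqref{goal} follows.

\emph{Step 3: an energy estimate.} Assume \eqref{unif}. Let $u:=E_Nf$ and
$$g_j(z):=2^j\Big\{\fint_{B(z,2^{-j})}|u(z)-u(z')|^2\,d\mu(z')\Big\}^{1/2}.$$
By \eqref{small},
\begin{equation}\label{Og}
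\Omega_jf\le2^{-j}g_j+2^{-3N}\quad\text{on }B(x,2),\qquad0\le j\le N .
\end{equation}
Let $y\in B(x,2)$ and $-1\le i\le j\le N$. Take a $2^i$-Lipschitz function
$\zeta$ with $\chi_{B(y,2^{-i})}\le\zeta\le\chi_{B(y,2^{1-i})}$, and put
$v:=u-u(y)$ and $\phi:=\zeta^2v$. By \eqref{oscE}, $|v|\ls2^{-i\delta}$ on
$B(y,2^{2-i})$. By symmetry,
\begin{multline*}
\iint_{d(z,z')<2^{-j}}[u(z)-u(z')][\phi(z)-\phi(z')]\,d\mu(z)\,d\mu(z')\\
=2\int_X\phi(z)\,D_ju(z)\,\mu(B(z,2^{-j}))\,d\mu(z).
\end{multline*}
On the left we insert
$$\phi(z)-\phi(z')=\frac{\zeta(z)^2+\zeta(z')^2}2[u(z)-u(z')]
+\frac{v(z)+v(z')}2[\zeta(z)^2-\zeta(z')^2].$$
The last term is $O(2^{-i\delta}2^{i-j}[\zeta(z)+\zeta(z')])$. On the right,
$D_ju=D_jf-D_Nf+E_jD_Nf$, so $|D_ju|$ has mean at most $3\cdot2^{-3N}$ on
$B(y,2^{1-i})$, by \eqref{small}. We divide by $2^{-2j}\mu(B(x,2^{-j}))$ and use
\eqref{unif} and the Cauchy--Schwarz inequality. This gives
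\begin{equation}\label{cac}
\int_X\zeta^2g_j^2\,d\mu\ls2^{i(1-\delta)}\int_X\zeta g_j\,d\mu+2^{-N}\mu(B(y,2^{-i})).
\end{equation}
The left side is finite. Taking $y=x$ and $i=-1$, and applying the
Cauchy--Schwarz inequality once more, we find
\begin{equation}\label{en}
\int_{B(x,2)}g_j^2\,d\mu\ls1,\qquad0\le j\le N .
\end{equation}

\emph{Step 4: $Z$ carries little energy.} By \eqref{low}, \eqref{Og} and
\eqref{en},
$$\mu(Z_j)\ls\ez^{-2}2^{-2j(1-\delta)},\qquad0\le j\le N .$$
Let $\Psi:=\sum_{j=0}^{N-2}2^{j(1-\delta)}\chi_{Z_j}$. Since $\delta<1$, this sum
is comparable at each point to its largest term. Hence
$\int_X\Psi^2\,d\mu\ls\ez^{-2}N$.

With $j=N$ and $2\le i\le N$, \eqref{cac} gives
$E_i(g_N^2)\ls2^{i(1-\delta)}E_{i-1}g_N+2^{-N}$ on $B(x,2)$. Integrating over
$Z_i$ and using both parts of \eqref{fub}, we get
$$\int_Zg_N^2\,d\mu\ls2^{i(1-\delta)}\int_{Z_{i-2}}g_N\,d\mu+2^{-N}.$$
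We average over $i$ and use \eqref{en}:
$$\int_Zg_N^2\,d\mu\ls\frac1N\int_X\Psi g_N\,d\mu+2^{-N}\ls\ez^{-1}N^{-1/2}.$$
Finally, write $(\Omega_Nf)^s=(\Omega_Nf)^{s-2}(\Omega_Nf)^2$ and integrate
separately over $B(x,1)\setminus Z$ and $Z$. By \eqref{Og} and \eqref{en},
$$\int_{B(x,1)}(\Omega_Nf)^s\,d\mu
\ls2^{-N\delta(s-2)}2^{-2N}\big(\ez^{s-2}+\ez^{-1}N^{-1/2}\big).$$
Since $\delta(s-2)+2=\gamma s$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f\in\A$. Then \eqref{growth} holds by \eqref{emb}. By \eqref{tele},
$$2^{k\alpha}|D_kf|\ls\sum_{m\ge0}2^{-m\alpha}\,2^{(k+m)\alpha}\Omega_{k+m}f
\quad\text{almost everywhere}.$$
Replacing $\{u_k\}$ by $\{u_{k+m}\}$ with $m\ge0$ does not increase
$\|\cdot\|_{A,p,q}$. Thus $|||f|||_{\A}\ls\|f\|_{\A}$.

Conversely, let $f$ satisfy \eqref{growth} and $G:=|||f|||_{\A}<\infty$. We must
show that $\|f\|_{\A}\ls G$. If $\alpha<\delta$, choose $\beta\in(\alpha,\delta)$.
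By Lemma \ref{l-hol}, Lemma \ref{l-it} applies with $g_j=|D_jf|$ and $L$ large,
and we are done.

In the remaining cases, $\tau<\infty$ and $\delta\le\alpha<1$. We can choose
$s\in(2,\infty)$ with $s\ge\tau$ such that $\gamma\ge\alpha$ in Lemma
\ref{l-key}. Indeed, any such $s$ works in case (ii). In case (iii), take
$s=\tau$ if $\tau>2$, and $s$ close to $2$ otherwise. Fix $N_0$ so large that,
with $L:=N_0+6$ and $\beta:=\alpha+1/L$,
$$C_\mu\ez_{N_0}2^{-N_0\gamma}\le2^{-L\alpha-1}=2^{-L\beta}.$$
Let $t\in[1,s]$, $x\in X$ and $R>0$. By \eqref{fub}, H\"older's inequality and
Lemma \ref{l-key},
$$\|\Omega_kf\|_{L^t(B(x,R))}\le
\big\|2^{-L\beta}\Omega_{k-L}f+Ce_{k-L,L}f\big\|_{L^t(B(x,R+2^{L-k-6}))}.$$
Iterating $i$ times, we obtain, with $U:=B(x,R+2^{iL-k})$,
\begin{equation}\label{iter}
\|\Omega_kf\|_{L^t(B(x,R))}\le2^{-iL\beta}\|\Omega_{k-iL}f\|_{L^t(U)}
+C\sum_{m=1}^i2^{-mL\beta}\|e_{k-mL,L}f\|_{L^t(U)}.
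\end{equation}

Take $t=p$ and $x=x_0$. By \eqref{nest} and \eqref{growth}, the first term on the
right is $O(2^{-iL(\beta-\alpha)})$ as $i\to\infty$. Letting $i\to\infty$ and then
$R\to\infty$, we get
\begin{equation}\label{bes}
2^{k\alpha}\|\Omega_kf\|_{L^p(X)}\ls
\sum_{j\le k}2^{(j-k)(\beta-\alpha)}\,2^{j\alpha}\|D_jf\|_{L^p(X)}\ls G .
\end{equation}
The first inequality gives the theorem for $A=B$.

Let $A=F$, so that $1<p,q\le s$. Let $N=iL$, and apply \eqref{iter} with $t=s$,
$R=2^{-k}$ and $k+N$ in place of $k$. By \eqref{nest},
$$\{E_k[(\Omega_{k+N}f)^s]\}^{1/s}\le C2^{-N\beta}H_k,\qquad
H_k:=\Omega_{k-2}f+C_Ne_{k-2,N+2}f .$$
By Lemma \ref{l-hol}, we also have $\Omega_{k+N}f\le CH_k(x)$ on $B(x,2^{-k})$.
Fix $r>s$ with $\beta s/r>\alpha$. The two bounds give
\begin{equation}\label{Lr}
\{E_k[(\Omega_{k+N}f)^r]\}^{1/r}\le C2^{-N\beta s/r}H_k,
\end{equation}
with $C$ independent of $N$.

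For $u_k,v_k\ge0$, \eqref{fub} and H\"older's inequality give
$$\int_Xu_kv_k\,d\mu\le C_\mu\int_X[E_k(u_k^r)]^{1/r}[\mathcal M(v_k^{r'})]^{1/r'}\,d\mu .$$
The conjugate exponents satisfy $r'<p',q'<\infty$. So duality and the
Fefferman--Stein inequality yield
\begin{equation}\label{dual}
\|\{u_k\}\|_{F,p,q}\ls\|\{[E_k(u_k^r)]^{1/r}\}\|_{F,p,q}.
\end{equation}
Let $T_J:=\|\{2^{k\alpha}\Omega_kf\}_{|k|\le J}\|_{F,p,q}$, which is finite by
\eqref{bes}. From \eqref{dual}, \eqref{Lr} and the Fefferman--Stein inequality,
$$T_J\le C2^{N(\alpha-\beta s/r)}\Big[T_J+\sum_{k=-J-N-2}^{-J-1}
2^{k\alpha}\|\Omega_kf\|_{L^p(X)}\Big]+C_NG .$$
Fix $N$ so that the factor before the bracket is at most $1/2$. By \eqref{bes},
$T_J\ls G$ uniformly in $J$. Letting $J\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

Let $\delta\in(0,1)$, and let $\nu$ and $\sigma$ be doubling measures on $\rr$
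such that
\begin{equation}\label{dec}
\frac{\nu(I')}{\nu(I)}+\frac{\sigma(I')}{\sigma(I)}
\le C\Big(\frac{|I'|}{|I|}\Big)^\delta
\qquad\text{for all bounded intervals }I'\subset I .
\end{equation}
For $y\in\rr$ and $k\in\zz$, put
$$h(y):=\int_0^yd\sigma,\qquad I_k(y):=(y-2^{-k},y+2^{-k}),\qquad
\lambda_k(y):=\frac1{\nu(I_k(y))^2\,\sigma(I_k(y))}.$$
We first find symmetric weights for which $h$ has a mean value property. Then we
realize these weights as the heights of balls in the plane.

\begin{lemma}\label{l-ker}
There are continuous symmetric functions $w_k$ on $\rr^2$, $k\in\zz$, such that
$w_k(y,y')\ge\lambda_k(y)$ everywhere,
\begin{equation}\label{mv}
\int_{I_k(y)}w_k(y,y')[h(y')-h(y)]\,d\nu(y')=0,\qquad y\in\rr,
\end{equation}
and, uniformly in $k$, $y$ and $y',\tilde y\in I_k(y)$,
\begin{equation}\label{wreg}
w_k(y,y')\ls\lambda_k(y),\qquad
|w_k(y,y')-w_k(\tilde y,y')|\ls(2^k|y-\tilde y|)^\delta\lambda_k(y).
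\end{equation}
\end{lemma}

\begin{proof}
The hypotheses are dilation invariant, so we take $k=0$ and drop this index. Let
$w^0(y,y'):=\lambda(y)+\lambda(y')$, and let $g(y)$ be the integral in \eqref{mv}
with $w^0$ in place of $w$. Then $|g(y)|\ls1/\nu(I(y))$. We shall cancel $g$ by
adding a nonnegative kernel to $w^0$.

For $i\in\zz$, let $\theta_i(y):=(1-|10y-i|)^+$, so that $\sum_i\theta_i=1$. Let
$\pi_i$ be the multiple of $(1-4|10y-i|)^+$ with $\int\pi_i\,d\nu=1$. The numbers
$a_i^\pm:=\int g^\pm\theta_i\,d\nu$ are bounded. If
$\Theta=\sum_{i=i_1}^{i_2}\theta_i$, then, by symmetry,
$$\sum_{i=i_1}^{i_2}(a_i^+-a_i^-)=\frac12\iint_{|y-y'|<1}w^0(y,y')
[h(y')-h(y)][\Theta(y)-\Theta(y')]\,d\nu(y)\,d\nu(y').$$
The integrand vanishes unless $y$ is within distance $2$ of $i_1/10$ or $i_2/10$.
By the definition of $\lambda$, these sums are bounded uniformly in $i_1,i_2$.
Hence there are numbers $0\le c_i\le C$ with
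$$c_i-c_{i-1}=a_{i-2}^--a_{i+2}^+,\qquad i\in\zz .$$
Define
$$J(y,y'):=\sum_{i\in\zz}\Big[\pi_{i-2}(y)(g^+\theta_i)(y')
+(g^-\theta_i)(y)\pi_{i+2}(y')+c_i\pi_i(y)\pi_{i+1}(y')\Big].$$
Then $J\ge0$, and $J$ is supported where $1/20\le y'-y\le1/2$. Moreover,
$$\int[J(y,y')-J(y',y)]\,d\nu(y')
=-g(y)+\sum_i\pi_i(y)\big[a_{i+2}^+-a_{i-2}^-+c_i-c_{i-1}\big]=-g(y).$$
Since $h$ is strictly increasing, \eqref{mv} holds for
$$w(y,y'):=w^0(y,y')+\frac{J(y,y')+J(y',y)}{|h(y')-h(y)|},$$
where the fraction is taken to be $0$ on the diagonal.

To check \eqref{wreg}, fix $y$ and put $n:=\nu(I(y))$ and $s:=\sigma(I(y))$. By
\eqref{dec} and doubling, the functions
$$\nu(I(\cdot))/n,\qquad\sigma(I(\cdot))/s,\qquad[h-h(y)]/s,\qquad\theta_i,\qquad n\pi_i$$
have $C^\delta$ norms $O(1)$ on $[y-3,y+3]$, and the first two are bounded below.
So $n^2s\lambda$ has $C^\delta$ norm $O(1)$ there. Since
$\nu(I(y_1)\triangle I(y_2))\ls n|y_1-y_2|^\delta$, the same holds for $ng$ and
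$ng^\pm$ on $[y-2,y+2]$, and hence for $n^2J$ on $[y-2,y+2]^2$. On this square,
$|h(y_1)-h(y_2)|\sim s$ if $|y_1-y_2|\ge1/40$. Thus $n^2sw$ has $C^\delta$ norm
$O(1)$ on the square, which gives \eqref{wreg}.
\end{proof}

We write points of $\rr^2$ as $x=(y,z)$, and regard functions of $y$ as functions
on $\rr^2$. Let $d\mu:=d\nu(y)\,dz$ and $m_k(y):=\nu(I_k(y))\sigma(I_k(y))$.

\begin{lemma}\label{l-met}
There are $Q>0$ and a complete metric $d$ on $\rr^2$, inducing the usual
topology, with the following properties. The space $X=(\rr^2,d,\mu)$ is an
RD-space satisfying $(H_\delta)$, and, for all $k\in\zz$ and $x=(y,z)$,
$$B_{2^{-k}}h(x)=h(y),\qquad\mu(B(x,2^{-k}))\sim2^{-kQ}\,m_k(0)/m_k(y).$$
\end{lemma}

\begin{proof}
Choose $K\ge1$ such that, for all $k$ and $y$,
\begin{gather*}
\lambda_{k+1}(y)\le K\lambda_k(y),\qquad
\lambda_k(u)\le K\lambda_k(y)\ \text{ if }|u-y|\le2^{3-k},\\
w_k(y,y')\le K\lambda_k(y)\ \text{ if }y'\in I_k(y).
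\end{gather*}
Let $2^Q=16K^3$, $l_k:=2^{-kQ}m_k(0)\lambda_k$ and $L_k:=2^{-kQ}m_k(0)w_k$. Then
\begin{equation}\label{ratio}
16K^2\,l_{k+1}\le l_k\le C\,l_{k+1}.
\end{equation}
We shall construct $d$ so that
\begin{equation}\label{ball}
B(x,2^{-k})=\{(y',z'):\ y'\in I_k(y),\ |z-z'|<L_k(y,y')\}.
\end{equation}

Define
$$\rho_k(x,x'):=\inf_{u\in\rr}\Big\{2^{k-2}\big(|y-u|+|u-y'|\big)
+\frac{2K|z-z'|}{l_k(u)}\Big\}.$$
This satisfies the triangle inequality: of two points $u$ used for $(x,x')$ and
$(x',x'')$, use for $(x,x'')$ the one at which $l_k$ is larger. If
$\rho_k(x,x')<\ez\le2$, then $|y-y'|<\ez2^{2-k}$ and $|z-z'|<\ez l_k(y)/2$. So
$\rho_k$ is a metric inducing the usual topology, and $\{\rho_k<2\}$ is contained
in the open symmetric set
$$S_k:=\{(x,x'):\ |z-z'|<L_k(y,y')\}.$$
Give $\rr^2\times\rr^2$ the sum of the metrics $\rho_k$ on its factors, and put
$$G_k:=1+\tfrac14\min\{1,\dist(\cdot,S_k)\}-\tfrac14\min\{1,\dist(\cdot,S_k^c)\},
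\qquad d_k:=2^{-k}\min\{\rho_k,G_k\}.$$
The function $G_k$ is symmetric, is $1$-Lipschitz in each variable, and takes
values in $[3/4,5/4]$. Therefore
$$G_k(x,x'')\le\rho_k(x,x')+G_k(x',x''),\qquad
G_k(x,x'')\le G_k(x,x')+G_k(x',x''),$$
and it follows that $d_k$ is a metric. Also $\{d_k<2^{-k}\}=S_k$ and
$\{d_k\le2^{-k}\}=\overline{S_k}$. Set
$$d(x,x'):=\max\Big\{|y-y'|,\ \sup_{j\in\zz}d_j(x,x')\Big\}.$$

The inclusion $\subset$ in \eqref{ball} is clear. Let $x'$ belong to the right
side of \eqref{ball}. Then $d_k(x,x')<2^{-k}$, and $d_j(x,x')\le\frac582^{-k}$
for $j>k$. For $j<k$, the choice $u=y$ and \eqref{ratio} give
$$d_j(x,x')\le\frac{2^{-k}}4+2^{1-j}K^2\frac{l_k(y)}{l_j(y)}
\le2^{-k}\Big[\frac14+2K^2(8K^2)^{j-k}\Big]\le2^{-k-1}.$$
This proves \eqref{ball}. The sets in \eqref{ball} are open and bounded in
$\rr^2$. They shrink to $x$ as $k\to\infty$ and exhaust $\rr^2$ as $k\to-\infty$.
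So $d$ is finite, induces the usual topology and is complete. The closed ball of
radius $2^{-k}$ differs from \eqref{ball} by a null set.

Now \eqref{ball} and \eqref{mv} give $B_{2^{-k}}h=h$. By \eqref{wreg},
$$\mu(B(x,2^{-k}))\sim l_k(y)\nu(I_k(y))=2^{-kQ}m_k(0)/m_k(y).$$
With \eqref{ratio}, this gives doubling and reverse doubling.

Finally, let $d(x,\tilde x)<2^{-j}$ with $j\ge k$. Then $|y-\tilde y|<2^{-j}$ and
$|z-\tilde z|\ls2^{k-j}l_k(y)$. By \eqref{dec},
$\nu(I_k(y)\triangle I_k(\tilde y))\ls2^{(k-j)\delta}\nu(I_k(y))$. Over
$I_k(y)\cap I_k(\tilde y)$, the vertical sections of the two balls of radius
$2^{-k}$ differ by sets of length $O(2^{(k-j)\delta}l_k(y))$, by \eqref{wreg}.
This proves $(H_\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The hypotheses imply $\delta<1$. If $\delta=0$, the assumed inequality is strict
and we may increase $\delta$ slightly. So let $\delta\in(0,1)$.

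\emph{Step 1: the space.} Let $b=2^M$ be large, and call the digits
$1,\dots,m$ \emph{special}, where $m:=\lfloor b^\delta/2\rfloor$. Define a
probability vector $(\sigma_i)_{i=0}^{b-1}$ by $\sigma_i:=b^{-\delta}$ for special
$i$, the other entries being equal to one another. The special digits have total
weight in $[1/4,1/2]$, and the other entries lie in $[1/(2b),2/b]$. Let
$$\nu_i:=\sigma_i\ \text{ for part (i)},\qquad
\nu_i:=\sigma_i^{-1}\Big/\sum_j\sigma_j^{-1}\ \text{ for part (ii)},$$
and put $P:=\nu_1+\dots+\nu_m$. In part (i), $P\ge1/4$. In part (ii),
$P\ge b^{2\delta-2}/8$ and $\nu_i\le2/b$. Set
$$\Gamma:=b^{\alpha-\delta}P^{1/\tau}.$$
If the strict inequality in (i) or (ii) is assumed, we fix $b$ so large that
$\Gamma>1$. If $\alpha=\delta$ and $\tau=\infty$, then $\Gamma=1$. From now on,
constants may depend on $b$.

Let $\nu$ and $\sigma$ be the $1$-periodic measures under which the base $b$
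digits of $y\in[0,1)$ are independent, with laws $(\nu_i)$ and $(\sigma_i)$. The
digits $0$ and $b-1$ have equal weights, so adjacent $b$-adic intervals of equal
length have comparable measures. Hence $\nu$ and $\sigma$ are doubling, as in
Kahane's example \cite{k}. All weights are at most $b^{-\delta}$, so \eqref{dec}
holds. Let $X$ be given by Lemma \ref{l-met}. In part (ii), $\nu_i\sigma_i$ does
not depend on $i$. Thus $m_k(y)\sim m_k(0)$, and $X$ is Ahlfors regular.

\emph{Step 2: the functions.} Let $\Phi$ be the continuous $1$-periodic function
with
$$\Phi(y)=\min\{1,by,b(1-y)\}\,h(y),\qquad y\in[0,1],$$
and let $\Phi_n(y):=\Phi(b^ny)$ for $n\ge0$. We claim that
\begin{equation}\label{Dphi}
\|D_k\Phi_n\|_{L^\infty(X)}\ls\min\{1,b^n2^{-k}\}.
\end{equation}
Clearly $0\le\Phi_n\le1$. If $I_k(y)$ meets $b^{-n}\zz$, then $\Phi_n\ls b^n2^{-k}$
on $I_k(y)$. Otherwise, the function $y'\mapsto h(b^ny'\bmod1)$ is, on $I_k(y)$,
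an affine function of $h$, so it is reproduced by $E_k$ at $x=(y,z)$. The other
factor of $\Phi_n$ varies by $O(b^n2^{-k})$ on $I_k(y)$. This proves \eqref{Dphi}.

We shall use either $W:=h$ or, when $q>1$,
\begin{equation}\label{W}
W:=\sum_{n\ge0}c_nb^{-n\alpha}\Phi_n,\qquad0\le c_n\le1,\quad\{c_n\}\in\ell^q .
\end{equation}
In both cases $\{2^{k\alpha}\|D_kW\|_{L^\infty(X)}\}_k\in\ell^q$, by $D_kh=0$ or
by \eqref{Dphi} and $0<\alpha<1$. Let $f:=\zeta W$, where $\zeta$ is
$d$-Lipschitz, compactly supported and equal to $1$ on the $1$-neighborhood of
$[0,1]^2$ in $X$. For $k\ge0$, the functions $D_kf$ vanish outside a fixed ball,
and $|D_kf|\ls|D_kW|+2^{-k}$. For $k<0$, $\|D_kf\|_{L^p(X)}\ls\|f\|_{L^p(X)}$.
Hence $|||f|||_{\A}<\infty$. Also $\Omega_kf=\Omega_kW$ on $[0,1]^2$ for $k\ge0$.

\emph{Step 3: lower bounds.} Let $x=(y,z)\in[0,1)^2$ and $N\in\nn$. Let $R_N(y)$
be the largest $r\in\{0,\dots,N\}$ such that the digits of $y$ in positions
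$N-r+1,\dots,N$ are all special. Let $I\ni y$ be the $b$-adic interval of length
$b^{-N}$, with first and last children $I'$ and $I''$. By \eqref{ball}, each of
$I'\times\rr$ and $I''\times\rr$ contains a fixed positive fraction of the measure
of $B(x,b^{-N})$. Therefore
$$\Omega_{NM}W(x)\gs\inf\{W(y'')-W(y'):\ y'\in I',\ y''\in I''\}.$$
For $W=h$ this gives
\begin{equation}\label{lb1}
\Omega_{NM}f(x)\gs b^{-N\delta}\qquad\text{if }R_N(y)=N .
\end{equation}

Let $W$ be as in \eqref{W}. If $n=N-r$ with $1\le r\le R_N(y)$, then $b^nI$,
modulo $1$, lies in $[1/b,1-1/b]$ and has $\sigma$-measure $b^{-r\delta}$. So
$\Phi_n(y'')-\Phi_n(y')\ge b^{-r\delta}/4$. For every other $n$, this difference
is at least $-\min\{1,b^{n+1-N}\}$, because $\Phi(y)+by$ is nondecreasing. Summing
over $n$, we find constants $c,C>0$ with
\begin{equation}\label{lb2}
b^{N\alpha}\Omega_{NM}f(x)\ge c\sum_{r=1}^{R_N(y)}c_{N-r}\,b^{r(\alpha-\delta)}-C .
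\end{equation}

\emph{Step 4: the choice of $W$.} The following four cases cover all
possibilities. In each we obtain $f\notin\A$.

\emph{Case 1: $\Gamma>1$ and $\tau=p$; or $\Gamma=1$, $A=B$ and $q<\infty$.} Take
$W=h$. The set $\{R_N=N\}$ has $\nu$-measure $P^N$, so \eqref{lb1} gives
$b^{N\alpha}\|\Omega_{NM}f\|_{L^p(X)}\gs\Gamma^N$. If $\Gamma>1$, then $f\notin\A$
by \eqref{emb}. If $\Gamma=1$, this sequence is not in $\ell^q$.

\emph{Case 2: $\Gamma>1$, $A=F$ and $p<q=\tau$.} Choose pairwise disjoint sets
$\Lambda_r\subset\nn$, $r\in\nn$, where $\Lambda_r$ consists of
$\lceil P^{-r}\rceil$ integers at mutual distances at least $r$. Put
$c_n:=r^{-2}P^{r/q}$ for $n\in\Lambda_r$, and $c_n:=0$ for all other $n$. Then
$\{c_n\}\in\ell^q$. Let $Y_r$ be the set of $y\in[0,1)$ such that
$R_{n+r}(y)\ge r$ for some $n\in\Lambda_r$. By independence,
$$\nu(Y_r)=1-(1-P^r)^{\lceil P^{-r}\rceil}\ge1-e^{-1}.$$
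For $y\in Y_r$, \eqref{lb2} gives
$\sup_k2^{k\alpha}\Omega_kf(x)\ge cr^{-2}\Gamma^r-C$. So this supremum is infinite
on $(\limsup_rY_r)\times[0,1)$, which has positive measure.

\emph{Case 3: $\alpha=\delta$ and $\tau=q=\infty$.} Take $c_n=1$. For $\nu$-almost
every $y$ we have $\sup_NR_N(y)=\infty$. By \eqref{lb2},
$\sup_k2^{k\alpha}\Omega_kf=\infty$ almost everywhere on $[0,1)^2$.

\emph{Case 4: $\alpha=\delta$, $A=F$ and $1<q<p=\infty$.} Take $c_n=1/(n+1)$.
Applying \eqref{lb2} on $\{R_N=N\}$, we see that
$b^{N\alpha}\|\Omega_{NM}f\|_{L^\infty(X)}\to\infty$. By \eqref{emb}, $f\notin\A$.
\end{proof}

\section{Inhomogeneous Spaces and Further Remarks}\label{s4}

Let $A^\alpha_{p,q}(X):=L^p(X)\cap\A$, with the sum of the two quasi-norms. For
these spaces no growth condition is needed.

\begin{theorem}\label{t-inh}
Under the hypotheses of Theorem \ref{t1}, and in each of its cases,
$f\in A^\alpha_{p,q}(X)$ if and only if $f\in L^p(X)$ and
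$$\|f\|_{L^p(X)}+\|\{2^{k\alpha}(f-B_{2^{-k}}f)\}_{k\ge1}\|_{A,p,q}<\infty .$$
This expression is an equivalent quasi-norm. Under the hypotheses of Theorem
\ref{t2}, this characterization fails on the spaces given there.
\end{theorem}

\begin{proof}
Every $f\in L^p(X)$ satisfies \eqref{growth}, by H\"older's inequality. Since
$\|D_kf\|_{L^p(X)}\ls\|f\|_{L^p(X)}$, the terms with $k\le0$ contribute
$O(\|f\|_{L^p(X)})$ to $|||f|||_{\A}$. So the first assertion follows from Theorem
\ref{t1}. The functions in Theorem \ref{t2} belong to $L^p(X)$, which gives the
second.
\end{proof}

The obstructions in Theorem \ref{t2} disappear if sufficiently many radii are
taken from each dyadic interval. The proof discretizes the averaging over radii
used in \cite{aks}.

\begin{theorem}\label{t-rad}
For every $\alpha\in(0,1)$ there is $K\in\nn$, depending only on $\alpha$ and
$C_\mu$, such that the characterization in Definition \ref{d2} holds for all
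$A,p,q$ when $f-B_{2^{-k}}f$ is replaced by
$$g_k:=\max_{K<i\le2K}|f-B_{i2^{-k}/(2K)}f| .$$
\end{theorem}

\begin{proof}
Since $g_k\le|D_kf|+C\Omega_kf$, only the converse estimate needs proof. Let
$\psi:=K^{-1}\sum_{K<i\le2K}\chi_{[0,i/(2K))}$, and let $T_kf(x)$ be the mean of
$f$ with respect to $\psi(2^kd(x,\cdot))\,d\mu$. This is a convex combination of
the above ball averages, so $|f-T_kf|\le g_k$.

We have $\psi=1$ on $[0,1/2]$ and $|\psi(t)-\psi(t')|\le2|t-t'|+1/K$. Let $K=2^L$
and $y\in B(x,2^{-k-L})$. The kernels of $T_{k+1}$ at $x$ and $y$ vanish outside
$B(x,2^{-k})$ and differ by at most $C2^{-L}/\mu(B(x,2^{-k}))$, where $C$ depends
only on $C_\mu$. Hence
$$\Omega_{k+L}f\le C2^{-L}\Omega_kf+C_LE_kg_{k+1}.$$
For $L$ large, Lemma \ref{l-it} applies with $\beta=(1+\alpha)/2$.
\end{proof}

Finally, we extend Theorem \ref{t1}(i) to all $\ell$ and to higher smoothness.
Following the idea of Liu, Lu and Wheeden \cite{llw}, we replace constants by a
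class of polynomials on $X$. Let $\mathcal P\subset L^1_\loc(X)$ be a
finite-dimensional space of continuous functions that contains the constants and
satisfies $\sup_B|P|\le C\fint_B|P|\,d\mu$ for all balls $B$ and
$P\in\mathcal P$. Put
$$\Omega^{\mathcal P}_kf(x):=\min_{P\in\mathcal P}\fint_{B(x,2^{-k})}|f-P|\,d\mu .$$

\begin{theorem}\label{t-high}
Let $\ell,m\in\nn$ and $0<\alpha<\delta<\infty$. Assume the following for every
$t=2^{-k}$, $k\in\zz$. First, $B_{\ell,t}P=P$ for all $P\in\mathcal P$. Second, for
each $u\in L^1_\loc(X)$ and $x\in X$ there is $P\in\mathcal P$ such that
\begin{equation}\label{tay}
|(B_{\ell,t})^mu(y)-P(y)|\le C\Big[\frac{d(x,y)}t\Big]^\delta
\fint_{B(x,(m\ell+1)t)}|u|\,d\mu,\qquad y\in B(x,t).
\end{equation}
If $f\in L^1_\loc(X)$ and $\Omega^{\mathcal P}_kf(x_0)=O(2^{-k\alpha})$ as
$k\to-\infty$, then
$$\|\{2^{k\alpha}\Omega^{\mathcal P}_kf\}\|_{A,p,q}\sim
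\|\{2^{k\alpha}(f-B_{\ell,2^{-k}}f)\}\|_{A,p,q}.$$
\end{theorem}

\begin{proof}
Inequalities \eqref{nest} and \eqref{emb} and Lemma \ref{l-it} hold for
$\Omega^{\mathcal P}_k$, with the same proofs. Fix $c\in\nn$ with
$2^c\ge m\ell+1$. Let $P_j$ be a minimizer in the definition of
$\Omega^{\mathcal P}_jf(x)$. Then $|P_{j+1}(x)-P_j(x)|\ls\Omega^{\mathcal P}_jf(x)$.
At a Lebesgue point $x$,
$$|P_j(x)-f(x)|\ls\fint_{B(x,2^{-j})}|f-f(x)|\,d\mu\to0\qquad\text{as }j\to\infty .$$
Subtracting $P_{k-c}$ from $f$, we obtain
$$|f-B_{\ell,2^{-k}}f|(x)\ls\sum_{j\ge k-c}\Omega^{\mathcal P}_jf(x).$$
This gives one estimate. When $A=F$ and $p=\infty$, the shift by $c$ is controlled
by \eqref{emb}.

For the other, let $T:=B_{\ell,2^{-k-c}}$. Apply \eqref{tay} to $f-P_k$, and use
$f-T^mf=\sum_{i=0}^{m-1}T^i(f-Tf)$ and \eqref{fub}. For $L\ge c$ this gives
$$\Omega^{\mathcal P}_{k+L}f\le C2^{-L\delta}\Omega^{\mathcal P}_kf+C_LE_k|f-Tf| .$$
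Lemma \ref{l-it} completes the proof.
\end{proof}

\begin{remark}
(i) Suppose that the inequality in $(H_\delta)$ holds for all radii, as it does
under $\delta$-annular decay. Then \eqref{tay} holds for every $\ell$, with $m=2$
and $\mathcal P$ the constants, as in the proof of Lemma \ref{l-hol}. So each
$B_{\ell,t}$ characterizes $\A$ for $\alpha<\delta$.

(ii) On $\rr^n$, let $\mathcal P$ be the polynomials of degree less than $2\ell$.
The kernel of $B_{\ell,t}$ is bounded and of bounded variation, so that of
$(B_{\ell,t})^{2\ell+1}$ has bounded derivatives of order $2\ell$. By Taylor's
formula, \eqref{tay} holds with $m=2\ell+1$ and $\delta=2\ell$. Thus Theorem
\ref{t-high} gives the quasi-norm equivalence of \cite[Theorem 1.3]{dgyy} for all
$\alpha\in(0,2\ell)$, with the spaces described by local polynomial approximation
(compare \cite[Section 3.5]{t92}).
\end{remark}

\end{document}
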